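\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{conje}[propo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\llog}{llog}
\DeclareMathOperator{\Var}{Var}

\title{Periodic affine triangulations have few directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

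\begin{document}

\begin{abstract}
We prove that a periodic arrangement of lines which cuts the plane into triangles and has $n$ lines up to translation has $O((\log\log n)^C)$ directions. If parallel lines are equally spaced, then the number of directions is bounded by an absolute constant, and up to affine maps all such arrangements are parts of a single periodic arrangement. No crystallographic property and no special vertex are assumed.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are locally finite sets of lines in the plane all of whose cells are bounded triangles. We call them \emph{affine triangulations}. They are the affine simplicial arrangements of rank three \cite{CMW} whose vertices lie inside the Tits cone. The mirrors of the affine Weyl groups are examples with three, four and six directions, and Cuntz \cite{Cu14} found an example with twelve.

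A \emph{grid} is a full family of equally spaced parallels, that is, the set of lines $\alpha(x)\in c+\ZZ$ for a linear form $\alpha\ne0$ and $c\in\RR$. An arrangement $\Ac$ is \emph{periodic} if it is invariant under a lattice of translations. It is then a disjoint union of finitely many grids, for instance of its orbits. Let $n(\Ac)$ be the least number of grids in such a decomposition and $m(\Ac)$ the number of directions of $\Ac$. Trivially $m(\Ac)\le n(\Ac)$.

For finite simplicial line arrangements one expects only finitely many examples outside three known series \cite{Gr09}. This has been proved under a linear bound on the number of double points \cite{PT}. The affine counterpart is the question whether $m(\Ac)$ is bounded. Cuntz \cite{Cu14} determined the affine triangulations of the form $\{\alpha(x)\in\ZZ\mid\alpha\in R\}$, where $R$ is the root system of a finite Weyl groupoid of rank two. In \cite[Thm.\ 1.2]{Cu26} he proved $m(\Ac)\le12$ when $R$ is any set of primitive vectors in $\ZZ^2$. Both proofs examine the triangles around the origin, which is a \emph{special vertex}: it lies on a line of every direction. Both also use that the vectors are primitive.

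Our main theorem holds for all periodic affine triangulations. Write $\llog x:=\log\log(16+x)$.

\begin{theor}\label{thm1}
There is an absolute constant $C$ such that every periodic affine triangulation $\Ac$ satisfies
\[ m(\Ac)\le C\,(\llog n(\Ac))^C. \]
\end{theor}

We give two applications. The first is a finiteness theorem, in which periodicity is part of the conclusion. Let $\Uc_D$ be the set of lines $ax+by+c=0$ with $a,b,c\in\ZZ$ and $|a|,|b|\le D$.

\begin{theor}\label{thm2}
For every $B$ there is a $D$ with the following property. Let $\Ac$ be an affine triangulation with finitely many directions in which each parallel class is a disjoint union of at most $B$ grids. Then $\Ac$ is periodic, it has $O((\llog B)^C)$ directions, and an affine map takes it to a subset of $\Uc_D$.
\end{theor}

The second application is that the bound of \cite{Cu26} persists, with some absolute constant in place of $12$, if both the special vertex and primitivity are dropped (Cor.\ \ref{toric}).

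We do not obtain an absolute bound for all periodic affine triangulations (see Conj.\ \ref{conj}). We also do not compute the constants, so no list of examples results.

The proof rests on a symmetry. Multiplying all offsets $c$ by a suitable integer rearranges the lines, but it preserves the multiplicities of the vertices and hence the property of being a triangulation. Averaging over these \emph{conjugates} shows that two lines meeting at a small angle almost never have another vertex close to their intersection. If there are many directions, this produces many long edges. A variance estimate forces the long edges into fans around vertices of high multiplicity. The convex polygon around such a vertex then has too many corners with a small angle and a short side.

Several ingredients are borrowed. The Euler count is Melchior's \cite{Me41}, used on the torus in \cite{Cu26}. The convex polygon around a vertex is a main tool in \cite{PT}. The treatment of rich lines in Cartesian products goes back to Elekes \cite{El97}.

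Section \ref{sec:main} is devoted to Thm.\ \ref{thm1}, and Section \ref{sec:app} to the applications.

\section{Directions of periodic triangulations}\label{sec:main}

Constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ are absolute. Directions are points of a circle of length $\pi$. An \emph{edge} joins two consecutive vertices on a line, and a \emph{double point} is a vertex on exactly two lines. We write $B(x,r)$ for the closed disc with centre $x$ and radius $r$.

\subsection{Conjugates}

The first lemma is well known, compare \cite[Section 2]{PT}.

\begin{lemma}\label{star}
In an affine triangulation, no edge joins two double points. The union of the triangles at a vertex $p$ is a convex polygon, the \emph{star} of $p$. A vertex on its boundary is a corner unless it is a double point.
\end{lemma}
\begin{proof}
If an edge joined two double points, then the triangles on its two sides would have the same third vertex. Let $z$ be a vertex on the boundary of the star. No line enters the two triangles at the edge $pz$. Applied to the lines of the two boundary edges at $z$, this shows that the interior angle at $z$ is at most $\pi$. If it equals $\pi$, then a third line through $z$ would enter one of these triangles.
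\end{proof}

\begin{defin}
The \emph{density} $\rho(G)$ of a grid $G$ is the inverse of its spacing, that is, its length per unit area. For a disjoint union of grids, $\rho_d$ is the total density of the grids of direction $d$, and $\rho(E):=\sum_{d\in E}\rho_d$ for a set $E$ of directions. The arrangement is in \emph{normal position} if
\begin{equation}\label{normal}
\sum_d\rho_d=1\quad\text{and}\quad\sum_d\rho_d\sin^2\angle(d,e)=\tfrac12\quad\text{for every direction }e.
\end{equation}
\end{defin}

\begin{remar}
If there are at least two directions, normal position can be reached by a linear map. This is the usual isotropic normalization of convex geometry: with unit vectors $u_d$, minimize $\sum\rho_d|gu_d|$ over $g\in\mathrm{SL}_2(\RR)$. At a minimum the new tensor $\sum\rho_d\,u_d\otimes u_d$ is scalar, and it remains to rescale.
\end{remar}

For the rest of this section, $\Ac$ is a periodic affine triangulation in normal position with a vertex at the origin, and $m=m(\Ac)$. We fix a decomposition into $n=n(\Ac)$ disjoint grids and a lattice $\Gamma$ which preserves each of them. Local finiteness implies that all directions are rational with respect to $\Gamma$.

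\begin{lemma}
All vertices lie in $\QQ\Gamma$.
\end{lemma}
\begin{proof}
Apply a $\QQ$-linear map $f:\RR\to\QQ$ with $f(1)=1$ to the coordinates with respect to a basis of $\Gamma$. Since the directions are rational, $f$ multiplies each edge vector by a scalar. The three edges of a triangle receive the same scalar, so all edges do. This scalar is $1$ because $f$ fixes $\Gamma$. Hence $f$ fixes every vertex.
\end{proof}

Choose $N$ such that all vertices lie in $\frac1N\Gamma$. Each of our grids has the form $G=\{\alpha(x)\in c+\ZZ\}$ with $\alpha(\Gamma)\subseteq\ZZ$ and $c\in\frac1N\ZZ$.

\begin{defin}
For $k\in(\ZZ/N\ZZ)^\times$ let $G^k:=\{\alpha(x)\in kc+\ZZ\}$. The \emph{conjugate} $\Ac^k$ is the union of the grids $G^k$.
\end{defin}

\begin{propo}\label{conjugate}
The map $p\mapsto kp$ on $\RR^2/\Gamma$ is a bijection from the vertices of $\Ac$ to those of $\Ac^k$, and $p$ lies on $G$ if and only if $kp$ lies on $G^k$. The grids $G^k$ are disjoint, and $\Ac^k$ is an affine triangulation.
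\end{propo}
\begin{proof}
The common points of two non-parallel grids form a coset of a finite subgroup of $\RR^2/\Gamma$ which does not depend on the offsets. For $\Ac$ this coset consists of $N$-torsion points, and multiplication by $k$ is an automorphism of the $N$-torsion. This proves the first sentence. Disjointness follows since every line contains a vertex.

Let $f_0,f_1,f_2$ count the vertices, edges and cells of $\Ac^k$ on the torus. Then $f_0-f_1+f_2=0$, and $f_1$ is the sum of the multiplicities of the vertices. So $2f_1-3f_2=3f_0-f_1$ does not depend on $k$. This number vanishes if and only if all cells are triangles.
\end{proof}

From now on $k$ is chosen uniformly at random. The \emph{frequency} of a $\Gamma$-invariant family of objects in $\Ac^k$ is their number per unit area, averaged over $k$. Weighted frequencies and the \emph{mean length} of a family of segments are defined in the same way. A \emph{crossing} is an ordered pair of non-parallel lines. Crossings with directions $d,e$ have frequency $\rho_d\rho_e\sin\angle(d,e)$.

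\begin{lemma}\label{near}
Let $p$ be a vertex of $\Ac$, let $G$ be one of the grids, $r>0$ and $0<\varepsilon\le1$. The expected number of lines of $G^k$ whose distance from $kp$ lies in $(0,r]$ is
\[ O\Bigl(r\bigl(\rho(G)+\tfrac{\varepsilon}{n}\bigr)\llog\tfrac{n}{r\varepsilon}\Bigr). \]
\end{lemma}
\begin{proof}
Let $q$ be the order of $s=\alpha(p)-c$ in $\QQ/\ZZ$, and put $t=r\rho(G)$. The distances in question are $|ks+j|/\rho(G)$ with $j\in\ZZ$, and $ks$ is uniformly distributed on the elements of order $q$. So the expectation is $2\Phi/\varphi(q)$, where $\Phi$ counts the integers in $[1,qt]$ prime to $q$.

If $q\le t^{-3}$, we use $\Phi\le qt$ and the classical bound $q/\varphi(q)\lesssim\llog q$. If $q>t^{-3}$, we use $\Phi\le t\varphi(q)+2^{\omega(q)}$ and $2^{\omega(q)}/\varphi(q)\lesssim q^{-1/3}<t$, where $\omega(q)$ is the number of primes dividing $q$. In both cases the expectation is $O(t\llog(1/t))$. The function $t\llog(1/t)$ is increasing, so we may replace $\rho(G)$ by $\rho(G)+\varepsilon/n$.
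\end{proof}

The next proposition is where triangles and conjugates interact.

\begin{propo}\label{short}
Let $L,L'\in\Ac$ meet at $p$ at an angle $\theta\le\pi/4$, and orient $L$. Let $b_k$ be the length of the edge of $\Ac^k$ which starts at $kp$ in the direction of $L$. Then for all $X>0$,
\[ \PP(b_k\le X)\lesssim\theta X\llog\frac{n}{\theta X}. \]
\end{propo}
\begin{proof}
Choose orthonormal coordinates in which $kp=0$, the edge lies on the positive $x$-axis, and $\Ac^k$ contains the line $y=\tau x$, where $\tau=\tan\theta$. A line meeting the open positive $x$-axis transversally has an equation $x=\xi+\eta y$ with $\xi>0$. Give it the weight $1$ if $\xi\le16X\tau|\eta|$, the weight $\tau|\eta|$ if $16X\tau|\eta|<\xi\le4X$, and the weight $0$ otherwise. Let $W$ be the total weight.

We claim that $b_k\le X$ implies $W\ge1/8$. Assume $W<1/8$. Then all these lines satisfy $\tau|\eta|<\xi/(16X)$. Let $b_k=\xi_1<\xi_2<\ldots$ be the vertices on the positive axis, and let $\xi_i\le2X$. The triangle above $[\xi_i,\xi_{i+1}]$ has sides $x=\xi_i+\eta y$ and $x=\xi_{i+1}+\eta'y$. It lies below $y=\tau x$, so its height $h$ satisfies $h\le\tau(\xi_i+\eta h)$. As $\tau|\eta|<1/8$, we get $h\le2\tau\xi_i\le4\tau X$. Therefore
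\[ \xi_{i+1}-\xi_i=(\eta-\eta')h\le4X(\tau|\eta|+\tau|\eta'|)<\tfrac14(\xi_i+\xi_{i+1}). \]
In particular $\xi_{i+1}\le4X$, so the two sides have weights $\tau|\eta|$ and $\tau|\eta'|$. The edges with $\xi_i\le2X$ cover $[X,2X]$, and each line is used at most twice. Summing gives $X\le8XW$, a contradiction.

A line of weight $1$ has distance at most $16\tau X$ from the origin. Any other line of positive weight has $\tau|\eta|<1/4$, so its angle $\psi$ with $L$ satisfies $\sin\psi\gtrsim\tau$. Its distance from the origin is at most $4X\sin\psi$, and its weight is at most $\tau/\sin\psi$. Summing Lemma \ref{near} with $\varepsilon=1$ over the grids gives $\EE W\lesssim\theta X\llog(n/(\theta X))$. Now use Markov's inequality.
\end{proof}

In particular, if $\Lambda$ is a sufficiently large constant multiple of $(\llog n)^2$, then
\begin{equation}\label{long}
\PP\bigl(b_k<1/(\Lambda\theta)\bigr)\le1/4.
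\end{equation}

\begin{lemma}\label{disc}
Let $E$ be a set of directions with $\rho_d\le u\le1$ for all $d\in E$, and let $r\ge1$. For a uniformly random $x\in\RR^2/\Gamma$, independent of $k$, let $Z$ be the number of lines of $\Ac^k$ with direction in $E$ which meet $B(x,r)$.
\begin{enumerate}
\item $\EE Z=2r\rho(E)$ and $\Var Z\lesssim r^2\rho(E)(r^{-1}+u)\llog(n/u)$.
\item Let $H$ be a measurable set of pairs $(k,x)$. Consider the points $z$ on lines of $\Ac^k$ with direction in $E$ such that $(k,x)\in H$ for all $x\in B(z,r)$. Their mean length is $O\bigl(\PP(H)+r^{-1}\sqrt{\PP(H)\Var Z}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Z=\sum Z_d$ according to directions. For fixed $k$, the variable $Z_d$ has mean $2r\rho_d$ and depends only on the character of the torus belonging to $d$. So the $Z_d$ are uncorrelated, and $\Var Z\le\sum\E\!\left(Z_d^2\right)$. By Lemma \ref{near}, applied at a vertex of a given line of direction $d$, the expected number of other parallels within distance $2r$ of its conjugate is $O(ru\llog(n/u))$. Hence $\EE(Z_d^2)\lesssim r\rho_d(1+ru\llog(n/u))$.

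(2) The length of the set in question inside $B(x,r)$ is at most $2rZ\mathbf 1_H$. Averaging over $(k,x)$ bounds its mean length by $O(r^{-1}\EE(Z\mathbf 1_H))$. Apply the Cauchy--Schwarz inequality to $Z-\EE Z$.
\end{proof}

\subsection{Rich lines}

We use the following known results. Let $A,A',Y$ be finite non-empty subsets of $\RR$, and let $K\ge2$.
\begin{enumerate}
\item[(ST)] Among $Q$ lines, the number of points on at least $j\ge2$ of them is $O(Q^2/j^3+Q/j)$, and dually for points \cite{ST83}.
\item[(BSG)] If $a_1+a_2=a_3+a_4$ has at least $|A|^3/K$ solutions in $A$, then some $A_0\subseteq A$ satisfies $|A_0|\ge K^{-O(1)}|A|$ and $|A_0-A_0|\le K^{O(1)}|A|$ \cite[Ch.\ 2]{TV}.
\item[(PR)] We have $|Y||A-A'|\le|Y-A||Y-A'|$. If $|A-A'|\le K|A|$, then $A'$ is covered by at most $K$ translates of $A-A$. If $|A-A|\le K|A|$, then the iterated sumsets satisfy $|iA-jA|\le K^{i+j}|A|$ \cite[Ch.\ 2, 6]{TV}.
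\item[(AE)] Let $F$ be a finite set of maps $t\mapsto\lambda t+c$ with $\lambda\ne0$. Suppose that at most $\nu$ of the points $(\lambda,c)$ have the same $\lambda$ and that at most $\nu'$ are collinear. Then $g^{-1}h=g'^{-1}h'$ has $O(\nu^{1/2}|F|^{5/2}+\nu'|F|^2)$ solutions in $F$ \cite[Thm.\ 1]{PRRW}.
\end{enumerate}

In this subsection no conjugates are needed. Densities on a line are taken per unit length.

\begin{lemma}\label{triple}
Let $w>0$ and let $L\in\Ac$ satisfy $\sum_{\rho_d<w}\rho_d\sin\angle(d,L)\le1/100$. Then there are directions $d_1\ne d_2$, not parallel to $L$ and with $\rho_{d_1},\rho_{d_2}\ge w$, such that the points of $L$ on lines of both directions have density at least $w^2/4$.
\end{lemma}
\begin{proof}
Call a line $w$-heavy if it crosses $L$ and its direction has density at least $w$. Let $h_1$ be the density of the vertices of $L$ on exactly one $w$-heavy line. Let $h_2$ be the density of the vertices on at least two, each counted with the number of these lines. By \eqref{normal}, $h_1+h_2\ge\frac12-\frac1{100}$.

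The vertices of $L$ which are not double have density at most $\frac1{100}+\frac12h_2$. By Lemma \ref{star}, so do the double points. Hence $h_1\le\frac2{100}+\frac12h_2$, and thus $h_2\ge\frac14$. So pairs of $w$-heavy lines meeting on $L$ have density at least $\frac18$. There are at most $\frac12w^{-2}$ pairs of directions available for them.
\end{proof}

\begin{propo}\label{closure}
Let $0<w\le1/2$. If the directions with $\rho_d<w$ have total density at most $1/100$, then $m\le w^{-O(1)}$.
\end{propo}
\begin{proof}
Let $R$ be sufficiently large in terms of $\Ac$ and $w$. Record a line of direction $d$ by its signed distance from the origin. Let $T_d$ and $T'_d$ be the sets of those lines of direction $d$ which meet $B(0,R)$ and $B(0,2R)$, respectively. They have $O(R)$ elements. Lemma \ref{triple} applies to every line of $\Ac$.

Let $A\subseteq T_d$ with $|A|\ge w^2R/20$. Every line of $A$ contains at least $w^2R/5$ points as in Lemma \ref{triple} inside $B(0,2R)$. So for some pair $d_1,d_2$ there are at least $w^{O(1)}R^2$ solutions of an equation
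\[ a=\beta t+\beta't',\qquad a\in A,\ t\in T'_{d_1},\ t'\in T'_{d_2}, \]
with fixed $\beta,\beta'\ne0$. By the Cauchy--Schwarz inequality, $a-\beta t=\tilde a-\beta\tilde t$ has at least $w^{O(1)}R^3$ solutions with $a,\tilde a\in A$ and $t,\tilde t\in T'_{d_1}$. By a second application, so does $a_1+a_2=a_3+a_4$ in $A$. Thus (BSG) gives a \emph{piece}, by which we mean a subset $A_0$ with
\[ |A_0|\ge w^{O(1)}R,\qquad|A_0-A_0|\le w^{-O(1)}R. \]
Removing pieces successively, we cover all but $w^2R/20$ elements of each $T_d$ with $\rho_d\ge w$. Altogether this uses at most $w^{-O(1)}$ pieces.

For every direction choose a line $L\in\Ac$ meeting $B(0,R/2)$. It contains at least $w^2R/5$ points as in Lemma \ref{triple} inside $B(0,R)$, and at most $w^2R/10$ of them involve an uncovered line. So there are pieces $A_1\subseteq T_{d_1}$ and $A_2\subseteq T_{d_2}$ such that
\[ Y:=A_1\cap(\lambda A_2+c)\quad\text{has at least }w^{O(1)}R\text{ elements}. \]
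Here $t_1=\lambda t_2+c$ is the equation of $L$ in the coordinates belonging to $d_1,d_2$. The slope $\lambda$ determines the direction of $L$. Moreover $|\lambda|\le1/\sin\angle(d_2,L)\le4w^{-2}$. It therefore suffices to show that two distinct slopes $\lambda,\lambda'$ which belong to the same pair of pieces differ by at least $w^{O(1)}$.

By (PR), $|A_1-\lambda A_2|\le|A_1-A_1||A_2-A_2|/|Y|\le w^{-O(1)}R$. So $\lambda A_2$ is covered by $w^{-O(1)}$ translates of $A_1-A_1$, and so is $\lambda'A_2$. Using (PR) again,
\begin{equation}\label{sumset}
|A_1+(\lambda-\lambda')A_2|\le w^{-O(1)}|3A_1-2A_1|\le w^{-O(1)}R.
\end{equation}
Let $\delta=|\lambda-\lambda'|$, and assume $\delta\le1$. Only finitely many values of $\delta$ can occur, independently of $R$. So for large $R$, every interval of length $2\delta R$ contains at most $3\delta R$ elements of $T_{d_1}$. Hence $A_1$ has at least $w^{O(1)}/\delta$ elements at mutual distances greater than $2\delta R$. The corresponding translates of $(\lambda-\lambda')A_2\subseteq[-\delta R,\delta R]$ are disjoint. Comparing with \eqref{sumset} gives $\delta\ge w^{O(1)}$.
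\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Assume that the theorem is false. Then there is a sequence of arrangements with $m>j(\llog n)^j$ for $j=1,2,\ldots$. All limits below refer to this sequence.

Let $w_0\le1/2$ be maximal such that Prop.\ \ref{closure} applies. Then $m\le w_0^{-O(1)}$, so $w_0\to0$. By maximality, the directions with $\rho_d\le w_0$ have total density greater than $1/100$. Those with $\rho_d<1/(200m)$ contribute less than $1/200$. Hence there is a $w$ with $1/m\lesssim w\le w_0$ such that
\[ \Lc:=\{d\mid w\le\rho_d\le2w\}\quad\text{satisfies}\quad\rho(\Lc)\gtrsim1/\log m. \]
Put $M:=1/w$, and write $X\preceq Y$ or $Y\succeq X$ if $X\le M^{o(1)}Y$. Then
\[ M\to\infty,\qquad m\le M^{O(1)},\qquad|\Lc|=M^{1-o(1)},\qquad\Lambda\preceq1. \]
Also $\llog(nM^s)\preceq1$ for every fixed $s$. Call a direction \emph{light} if $\rho_d\le M^{-1/2}$. The directions in $\Lc$ are light, and at most $M^{1/2}$ directions are not light.

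We first show that light directions cannot cluster.

\begin{propo}\label{cluster}
For every $a>0$ there is a $\kappa(a)\in(0,1]$ such that, from some point of the sequence on, the light directions in any arc of length $M^{-a}$ have total density at most $M^{-\kappa(a)}$.
\end{propo}
\begin{proof}
Otherwise, along a subsequence, there is a set $J$ of light directions in an arc of length $M^{-a}$ with $\mu:=\rho(J)\succeq1$.

\emph{Step 1. The edges of length at least $M^a/\Lambda$ with direction in $J$ have mean length $\succeq1$.}

Let $I$ be a shortest closed arc with $\rho(I\cap J)\ge\mu/4$. Its length $\delta$ is positive because the directions are light. Consider the crossings $(L,L')$ in which $L$ has direction in $J$, $L'$ has direction in $I\cap J$, and the angle $\theta$ is at least $\delta/3$. Give each of them the weight $1/\theta$. Every arc shorter than $\delta$ carries less than a quarter of $\mu$, so their weighted frequency is $\gtrsim\mu^2$.

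Let $K=(\log M)^2/\mu^2\preceq1$. Discard the crossings whose vertex lies on at least $K$ lines with direction in $I$. We claim that this removes weighted frequency $o(\mu^2)$.

An arc of length $O(\vartheta)$ contributes $Q=O(\vartheta R)$ lines meeting a large $R\times\vartheta R$ rectangle parallel to one of its directions. By (ST), these lines have $O(Q^2/K+Qm)$ crossings at points on at least $K$ of them. Letting $R\to\infty$, such crossings have frequency $O(\vartheta/K)$. For $\vartheta\ge\delta/3$, the discarded crossings with $\vartheta\le\theta<2\vartheta$ are of this kind, so they have weighted frequency $O(1/K)$. The range $\theta\le\delta m^2M$ consists of $O(\log M)$ such dyadic ranges. For larger $\theta$, note that the vertices on two lines with direction in $I$ have frequency at most $\delta$, and each carries at most $m^2$ crossings. This contributes at most $1/M$, and the claim follows.

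Fix an orientation of each direction. To a remaining crossing assign the edge which starts at its vertex along $L$. By \eqref{long}, with probability at least $3/4$ this edge has length at least $1/(\Lambda\theta)\ge M^a/\Lambda$. Each edge is assigned to fewer than $K$ crossings. So the mean length of these edges is $\gtrsim\mu^2/(K\Lambda)\succeq1$.

\emph{Step 2.} For $\gamma>0$ let $E_\gamma$ be the set of directions $d$ with $\rho_d\le M^{-\gamma}$ which make an angle of at least $M^{-a/2}$ with every direction in $J$. \emph{For every fixed $\gamma$, eventually $\rho(E_\gamma)<1/200$.}

Assume the contrary along a subsequence. Let $r=M^{a/4}$, and let $H$ be the set of $(k,x)$ such that no line of $\Ac^k$ with direction in $E_\gamma$ meets $B(x,r)$. Lemma \ref{disc} (1) and Chebyshev's inequality give $\PP(H)\preceq M^{-a/4}+M^{-\gamma}$. Let $z$ lie in the middle third of an edge as in Step 1. A line with direction in $E_\gamma$ passing within $2r$ of $z$ would cross this edge, because $rM^{a/2}=o(M^a/\Lambda)$. So $(k,x)\in H$ for all $x\in B(z,r)$. By Lemma \ref{disc} for $E=J$, these middle thirds have mean length $\preceq\PP(H)^{1/2}$. This contradicts Step 1.

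\emph{Step 3.} Letting $\gamma$ tend to $0$ slowly, we obtain $u=M^{-\gamma}\succeq1$ with $\rho(E_\gamma)<1/200$. Every line $L\in\Ac$ with direction in $J$ then satisfies
\[ \sum_{\rho_d<u}\rho_d\sin\angle(d,L)\le\frac1{200}+2M^{-a/2}\le\frac1{100}. \]
Apply Lemma \ref{triple} with $u$ in place of $w$. There are $\preceq1$ possible pairs $d_1,d_2$. Let $R$ be sufficiently large in terms of $\Ac$, and let $T_d$ be as in the proof of Prop.\ \ref{closure}. For some pair $d_1,d_2$ we find a set $F$ of $\succeq R$ lines with direction in $J$ meeting $B(0,R/2)$, each of which contains $\succeq R$ points of $T_{d_2}\times T_{d_1}$. We view these lines as affine maps $t_2\mapsto t_1$. Note that $F$, $T_{d_1}$ and $T_{d_2}$ have $O(R)$ elements.

By the Cauchy--Schwarz inequality, there are $\succeq R^3$ triples $(g,h,t)\in F^2\times T_{d_1}$ with $g^{-1}t,h^{-1}t\in T_{d_2}$. So for $\succeq R^2$ pairs $(g,h)$, the graph of $g^{-1}h$ contains $\succeq R$ points of $T_{d_2}\times T_{d_2}$. By (ST) there are $\preceq R$ such graphs. Hence $g^{-1}h=g'^{-1}h'$ has $\succeq R^3$ solutions in $F$.

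On the other hand, collinear points $(\lambda,c)$ correspond to parallel or concurrent lines. At most $O(M^{-1/2}R)$ lines of $F$ are parallel, and at most $m$ are concurrent. For large $R$, (AE) bounds the number of solutions by $O(M^{-1/4}R^3)$. This is a contradiction.
\end{proof}

We now complete the proof of Thm.\ \ref{thm1}. Fix the constants
\[ \kappa:=\kappa(1/2),\qquad a:=\kappa/20,\qquad c:=\min\{a,\kappa(a)/2\},\qquad\kappa':=\kappa(c/2), \]
and put $y:=M^{1-c}$ and $\ell_0:=|\Lc|/(2\pi\Lambda)=M^{1-o(1)}$.

\medskip
\noindent\emph{Step 1. Long edges lie in a small set.}
By Prop.\ \ref{cluster} there is a $\sigma\succeq1$ with $\sigma\to0$ such that every arc of length $4\sigma$ carries at most half of $\rho(\Lc)$. Divide the circle of directions into $O(1/\sigma)$ arcs $I$ of length at most $\sigma$. Let $E_I$ consist of the directions in $\Lc$ at distance at least $\sigma$ from $I$. Then $\rho(E_I)\succeq1$.

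Put $r=\sigma\ell_0/100=M^{1-o(1)}$. Let $H$ be the set of $(k,x)$ such that, for some $I$, no line of $\Ac^k$ with direction in $E_I$ meets $B(x,r)$. By Lemma \ref{disc} (1) and Chebyshev's inequality,
\begin{equation}\label{hole}
\PP(H)\preceq1/M.
\end{equation}
Let $z$ lie on an edge with direction in $I$, at distance at least $\ell_0/3$ from both of its ends. A line with direction in $E_I$ passing within $2r$ of $z$ would cross this edge. So
\begin{equation}\label{inhole}
(k,x)\in H\quad\text{for all }x\in B(z,r).
\end{equation}
For $E=\Lc$, Lemma \ref{disc} (1) gives $\Var Z\preceq r^2/M$. By Lemma \ref{disc} (2) we conclude:
\begin{equation}\label{total}
\text{edges of length $\ge\ell_0$ with direction in $\Lc$ have mean length }\preceq1/M.
\end{equation}

\medskip
\noindent\emph{Step 2. There are almost as many long edges as \eqref{total} allows.}
For $e\in\Lc$ let $e'$ be the next element of $\Lc$ on the circle, and let $\theta_e$ be the length of the arc from $e$ to $e'$. At least half of the $e\in\Lc$ satisfy $\theta_e\le2\pi/|\Lc|$. For such an $e$ fix an orientation and put $\ell_e:=1/(\Lambda\theta_e)\ge\ell_0$.

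A \emph{spoke} is an edge of such a direction $e$ whose initial vertex $p$ lies on a line of direction $e'$. Give it the weight $\ell_e$. The weighted frequency of the spokes is
\[ W=\sum_e\rho_e\rho_{e'}\ell_e\sin\theta_e\gtrsim|\Lc|w^2/\Lambda\succeq1/M. \]
By \eqref{total} there is a $K$ with $1\le K\preceq1$ such that the spokes of length greater than $K\ell_e$ have weighted frequency at most $W/4$. Call a spoke \emph{good} if
\begin{enumerate}
\item[(G1)] its length lies in $[\ell_e,K\ell_e]$, and
\item[(G2)] at most $yM^{-\kappa'/2}$ lines with direction in $\Lc$ make an angle of at most $\frac12M^{-c/2}$ with it and have distance in $(0,10y]$ from $p$.
\end{enumerate}
By Prop.\ \ref{cluster} and Lemma \ref{near} with $\varepsilon=M^{-\kappa'}$, the expected number of lines in (G2) is $\preceq yM^{-\kappa'}$. So (G2) fails with probability $o(1)$. Together with \eqref{long}, this shows that the good spokes have weighted frequency at least $W/3$.

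The \emph{core} of a good spoke consists of its points whose distance from $p$ lies in $[\ell_e/3,2\ell_e/3]$. These points have distance at least $\ell_e/3$ from both ends. Let $\Sc(k,x)$ be the set of good spokes of $\Ac^k$ whose core meets $B(x,y)$. Then $\EE|\Sc|\gtrsim yW\succeq y/M$. Since $y\le r$, \eqref{inhole} shows that $\Sc$ is empty outside $H$. By \eqref{hole} there is therefore a number $P=yM^{-o(1)}$ with
\begin{equation}\label{stack}
\EE\bigl(|\Sc|\,\mathbf 1_{|\Sc|\ge P}\bigr)\succeq y/M.
\end{equation}

\medskip
\noindent\emph{Step 3. The long edges form fans.}
Put $\Delta:=M^{1+2a}$. For a vertex $p$ let $v(p)$ be the number of edges at $p$ of length at most $\Delta$. We claim that if $|\Sc(k,x)|\ge P$, then there is a vertex $p\in B(x,\Delta)$ with $v(p)\ge|\Sc(k,x)|/2$.

Choose a spoke $s\in\Sc(k,x)$ of least weight $\ell$. Let $p$ be its initial vertex and $z$ a point of its core in $B(x,y)$. Let $s'\in\Sc(k,x)$ have weight $\ell'$, and let $z'$ be a point of its core in $B(x,y)$. Both edges extend at least $\ell/3$ on either side of these points, and they do not cross. So their angle $\psi$ satisfies $\sin\psi\le12y/\ell$, which is $o(M^{-c/2})$. Consequently the line of $s'$ passes within $2y+8y=10y$ of $p$.

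Different spokes in $\Sc(k,x)$ lie on different lines, since $y=o(\ell_0)$. By (G2) and $yM^{-\kappa'/2}=o(P)$, at least half of these lines pass through $p$. Let $s'$ lie on such a line. As $p$ is not an interior point of $s'$, we have $\ell'/3\le|z'-p|\le\ell$. By (G1), the end of $s'$ farther from $p$ is then within $4K\ell$ of $p$. So $p$ has at least $|\Sc(k,x)|/2$ edges of length at most $4K\ell$.

It remains to bound $\ell$. We have found at least $P/2$ directions of $\Lc$ in an arc of length $O(y/\ell)$. Their total density is $\succeq M^{-c}$, and $c<\kappa(a)$. By Prop.\ \ref{cluster}, $y/\ell\gtrsim M^{-a}$, so $\ell\lesssim M^{1+a}$. Thus $4K\ell\le\Delta$ and $|x-p|\le\Delta$, which proves the claim.

Call $p$ \emph{rich} if $v(p)\ge P/2$. Each $p$ serves a set of points $x$ of area at most $\pi\Delta^2$. So \eqref{stack} shows that the frequency of the rich vertices, weighted by $v(p)$, is
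\begin{equation}\label{lower}
\succeq\frac{y}{M\Delta^2}=M^{-2-c-4a}.
\end{equation}

\medskip
\noindent\emph{Step 4. The stars of rich vertices have too many short sides.}
Let $p$ be rich and $v=v(p)$. The boundary of the star of $p$ has $v$ vertices in $B(p,\Delta)$. By convexity, its part in $B(p,2\Delta)$ has length at most $4\pi\Delta$. So at most $v/7$ of the boundary edges which follow these $v$ vertices counterclockwise are longer than $100\Delta/v$. By Lemma \ref{star}, each of the others has a corner as an endpoint. This gives at least $3v/7$ corners with an adjacent boundary edge of length at most $100\Delta/v$.

The exterior angles add up to $2\pi$, so at most $v/7$ of them exceed $50/v$. A convex polygon has at most two sides in each direction, so at most $4M^{1/2}=o(v)$ corners lie on a side whose direction is not light. Put
\[ \vartheta:=100/P,\qquad X:=200\Delta/P. \]
We have found at least $v/4$ configurations of the following kind: two lines with light directions meet at an angle of at most $\vartheta$, and one of them has an edge of length at most $X$ at the intersection point. An edge lies on the boundary of only two stars. So \eqref{lower} is a lower bound for the frequency of these configurations.

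On the other hand, $2\vartheta\le M^{-1/2}$. By Prop.\ \ref{cluster}, the crossings of light directions at an angle of at most $\vartheta$ have frequency at most $\vartheta M^{-\kappa}$. By Prop.\ \ref{short}, each of them has an adjacent edge of length at most $X$ on one of its two lines with probability $\preceq\vartheta X$. So the frequency of the configurations is
\[ \preceq\vartheta^2XM^{-\kappa}\preceq M^{-2+3c+2a-\kappa}. \]
Comparing with \eqref{lower} gives $\kappa\le4c+6a\le\kappa/2$. This contradiction proves Thm.\ \ref{thm1}.\qed

\section{Applications}\label{sec:app}

\subsection{Equally spaced parallels}

The next lemma does not assume periodicity.

\begin{lemma}\label{universal}
Let $\Ac$ be an affine triangulation which is a disjoint union of at most $n$ grids and is in normal position. Suppose that any two of its directions make an angle of at least $\theta>0$. Then an affine map takes $\Ac$ into $\Uc_D$, where $D$ depends only on $n$ and $\theta$. In particular, $\Ac$ is periodic.
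\end{lemma}
\begin{proof}
In this proof, ``bounded'' and ``fixed'' refer to dependence on $n$ and $\theta$ only. By \eqref{normal}, the directions at an angle of at least $\pi/6$ from a given one have total density at least $1/3$. So there are two grids of density at least $1/(3n)$ at an angle of at least $\pi/6$. An affine map of bounded distortion turns them into $x\in\ZZ$ and $y\in\ZZ$.

Each of the resulting unit squares meets a bounded number of lines, so it consists of a bounded number of cells. Since the angles are bounded below, adjacent cells have comparable diameters. Hence the diameters of all cells are bounded below.

Let $y=sx+t$ with $s\ne0$ be a line of $\Ac$. Both $s$ and $1/s$ are bounded. Unless $j-si-t=0$, this line forms a triangle with $x=i$ and $y=j$, and this triangle contains a cell. So a coset of $\ZZ+s\ZZ$ avoids a fixed interval $(0,\delta)$. Therefore $s$ is rational with bounded denominator, and all slopes lie in a fixed finite set.

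The directions of a triangle determine its edge vectors up to a common factor. Passing from cell to cell, all edge vectors in a unit square are equal to one real number $\lambda$ times vectors from a fixed finite subset of $\QQ^2$. The edges along the bottom of the square add up to $(1,0)$, so $\lambda$ lies in a fixed finite subset of $\QQ$. Hence the vertices of $\Ac$ have a bounded common denominator. After scaling by it, every line contains a point of $\ZZ^2$ and thus belongs to $\Uc_D$. A finite union of grids contained in $\Uc_D$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Bring $\Ac$ into normal position. It has finitely many directions, so it is periodic by Lemma \ref{universal}. We have $n:=n(\Ac)\le Bm$, and Thm.\ \ref{thm1} gives $m\le C(\llog(Bm))^C$. Distinguishing the cases $m\le B$ and $m>B$, we obtain $m=O((\llog B)^C)$. So $n$ is bounded in terms of $B$.

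Suppose that two directions make an angle $\theta\le\pi/4$. By \eqref{long}, some conjugate has an edge of length at least $1/(\Lambda\theta)$. The line of this edge is crossed at an angle of at least $\pi/6$ by a grid of density at least $1/(3n)$, so the edge has length at most $6n$. Hence $\theta\ge1/(6n\Lambda)$. Now Lemma \ref{universal} gives a $D$ which depends only on $B$.
\end{proof}

\begin{examp}
Even for $B=1$ there are infinitely many affine equivalence classes, so the passage to subsets in Thm.\ \ref{thm2} is necessary. The mirrors of type $G_2^{(1)}$ are the lines of the tiling by equilateral triangles together with all altitudes. The altitudes alone form an affine triangulation. Each of its triangles is cut by exactly one line of the tiling, and this line passes through a vertex of the triangle. So any set of lines of the tiling may be added to the altitudes, for instance every $j$-th line in one direction.
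\end{examp}

\subsection{Toric arrangements}

Vectors $v_1,\ldots,v_s\in\ZZ^2\setminus\{0\}$ and offsets $c_1,\ldots,c_s\in\RR$ define a \emph{toric arrangement}, which consists of the lines $(v_i,x)\in c_i+\ZZ$. It is \emph{simplicial} if these lines form an affine triangulation. The bound in \cite{Cu26} concerns the case in which all $c_i$ vanish and all $v_i$ are primitive.

\begin{corol}\label{toric}
Consider a simplicial toric arrangement with arbitrary offsets.
\begin{enumerate}
\item If the $v_i$ are pairwise non-parallel, then $s$ is bounded by an absolute constant.
\item In general, the number of directions is at most $C(\llog(g_1+\ldots+g_s))^C$, where $g_i$ is the greatest common divisor of the entries of $v_i$.
\end{enumerate}
\end{corol}
\begin{proof}
Part (1) is Thm.\ \ref{thm2} with $B=1$. For (2), the lines defined by $v_i$ and $c_i$ form $g_i$ orbits under $\ZZ^2$. Distinct orbits are disjoint grids, so $n(\Ac)\le g_1+\ldots+g_s$, and Thm.\ \ref{thm1} applies.
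\end{proof}

The dependence on $n(\Ac)$ enters the proof of Thm.\ \ref{thm1} only through the factor $q/\varphi(q)$ in Lemma \ref{near}. We expect that it is not needed.

\begin{conje}\label{conj}
The number of directions of a periodic affine triangulation is bounded by an absolute constant.
\end{conje}

\begin{thebibliography}{10}

\bibitem{Cu14}
M.~Cuntz, \emph{Frieze patterns as root posets and affine triangulations}, European J. Combin. \textbf{42} (2014), 167--178.

\bibitem{Cu26}
M.~Cuntz, \emph{Simplicial arrangements with special vertex}, arXiv:2607.17785 (2026).

\bibitem{CMW}
M.~Cuntz, B.~M\"uhlherr, and Ch.~J. Weigel, \emph{Simplicial arrangements on convex cones}, Rend. Semin. Mat. Univ. Padova \textbf{138} (2017), 147--191.

\bibitem{El97}
G.~Elekes, \emph{On linear combinatorics I. Concurrency---an algebraic approach}, Combinatorica \textbf{17} (1997), 447--458.

\bibitem{Gr09}
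B.~Gr\"unbaum, \emph{A catalogue of simplicial arrangements in the real projective plane}, Ars Math. Contemp. \textbf{2} (2009), 1--25.

\bibitem{Me41}
E.~Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. \textbf{5} (1941), 461--475.

\bibitem{PT}
D.~Panov and G.~Tahar, \emph{Simplicial arrangements with few double points}, arXiv:2409.01892 (2024).

\bibitem{PRRW}
G.~Petridis, O.~Roche-Newton, M.~Rudnev, and A.~Warren, \emph{An energy bound in the affine group}, Int. Math. Res. Not. IMRN (2022), no.~2, 1154--1172.

\bibitem{ST83}
E.~Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Studies in Advanced Mathematics, vol.~105, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
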